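# Absorption-Shaped Probes: A Linear-Scaling Method For Computing Ultrafast Non-linear Optical Responses

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-dimensional spectra are interpreted by simulating the response of a model system over a grid of pulse delays. However, for a third-order signal with $M$ points per delay, a nested scan takes about $M^3$ propagation steps, and the best general-purpose factorization takes about $M^2$. In this article, we present a randomized method that returns the whole grid, with root-mean-square error $\varepsilon$ at every point, in at most $3M\min(M,\varepsilon^{-2})$ steps. The bound holds for every Lindblad model started in a stationary state, independently of dimension, temperature and line widths. The method replaces the scan of the first delay by a few random pump fields shaped by the linear absorption of the same model. We prove that this count is optimal up to a constant in a matrix-vector model of propagation, and that every deterministic method in that model needs order $M^2$ steps. At order $n$, we lower the exponent of $M$ from the deterministic optimum $\lceil n/2\rceil$ to $\lceil(2n-1)/5\rceil$. Two exactly analyzed examples supply the lower bounds.

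**METHOD SUMMARY**

*Nature of problem:* Evaluation of a double-sided Feynman diagram of an open quantum system on a full grid of delays.

*Solution method:* The first-order states are mixed into $K$ random probes, using the Cholesky factor of a Toeplitz matrix built from the linear response. Only the probes are propagated through the population time.

*Restrictions:* The dynamics must be completely positive and time independent, and the initial state must be stationary. All results are analytical; no implementation or timing is reported.

## 1. Introduction

Coherent multi-dimensional spectroscopy correlates the frequency at which a sample absorbs with the frequency at which it later emits [1]. The QuDPy package of Shah et al. [2] computes such signals for a general open system by alternating master-equation propagation with dipole interactions. Each scanned delay adds one nested loop, and for large models these loops dominate the cost.

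We show that one loop can be removed at third order, and more at higher orders, with an error that does not grow with the size of the system. We also show that the resulting third-order cost cannot be improved in general. Table 1 summarizes the results.

| Method | Third order | Order $n$ |
|---|---|---|
| Nested forward scan, as in [2] | $O(M^3)$ | $O(M^n)$ |
| Two-sided propagation [3–5] | $O(M^2)$ | $O(M^{\lceil n/2\rceil})$ |
| **This work** (Theorems 1, 2) | $O(M\min(M,\varepsilon^{-2}))$ | $O(\varepsilon^{-2}M^{\lceil(2n-1)/5\rceil})$ |
| Any deterministic method (Theorem 3a) | $\Omega(M^2)$ | $\Omega(M^{\lceil n/2\rceil})$ |
| Any randomized method (Theorem 3b) | $\Omega(M\min(M,\varepsilon^{-2}))$ | |

*Table 1: Worst-case propagation steps for the full grid. The lower bounds refer to the model defined before Theorem 3.*

Several other efforts address the same cost. The doorway–window picture [3] and mixed Heisenberg–Schrödinger propagation [4] evolve the state forward and the observable backward. The recent QuDPy-FDGF package [5] uses this factorization with resolvents, but still carries one vector per excitation frequency through the population time. UFSS [6] can avoid time stepping by diagonalizing the Liouvillian, which limits the accessible dimension. Other savings rely on structure in the problem, such as sparse spectra [7], short memory [8] or spatial locality [9].

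The closest precedent is the work of Kurokawa et al. [10] on two-photon absorption in closed systems. They decoupled time variables by inserting a random-phase resolution of the identity, which gives a cost linear in the number of time points. They proposed doing so at every order, and noted that the noise increases with the size of the space sampled. Noise excitation is also long established in NMR [11]. Our estimator is of this family. What we add is a choice of sampling metric that gives a dimension-independent variance for dissipative dynamics and mixed states, together with matching lower bounds.

We first develop the algorithm and its guarantees, and then list what an implementation requires. Two examples follow, which prove the lower bounds. Two technical estimates are placed in the Appendix.

## 2. Theoretical background and description of the algorithm

Consider a system of finite dimension $d$ with Lindblad generator $\mathcal L$. We measure delays in units of the grid spacing $\Delta t$ and write $\mathcal G=e^{\mathcal L\Delta t}$. We use only that $\mathcal G$ is completely positive and trace preserving, and that the initial state satisfies $\mathcal G\rho=\rho$.

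Each interaction acts on the ket, $\mathcal V_iX=A_iX$, or on the bra, $\mathcal V_iX=XA_i^\dagger$. Up to its constant prefactor, a diagram with detection operator $O$ is

$$
R(t_1,\dots,t_n)=\mathrm{Tr}\big[O\,\mathcal G^{t_n}\mathcal V_n\cdots\mathcal G^{t_1}\mathcal V_1\rho\big],\qquad 0\le t_i<M. \tag{1}
$$

We rescale so that $\|A_i\|,\|O\|\le1$. Errors are therefore absolute, in units of $\|O\|\prod_i\|A_i\|$. Complex conjugation of (1) exchanges the ket and bra sides.

A *step* is one application of $\mathcal G$ or of its Heisenberg-picture counterpart $\mathcal G^*$. Scanning the first $\lceil n/2\rceil$ delays forward and the others backward gives (1) exactly in $O(M^{\lceil n/2\rceil})$ steps. We call this two-sided propagation.

Every $\mathcal G$ and $\mathcal V_i$ is a contraction in the trace norm $\|\cdot\|_1$. Hence, for fixed later delays, the part of a diagram that follows any cut is a linear functional $\ell$ with

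$$
|\ell(X)|\le\|X\|_1 . \tag{2}
$$

To exploit (2), we need to control the trace norm of superpositions of intermediate states. A *history* $\alpha$ is an ordered list of interaction operators together with their ages, that is, the number of steps since each one acted. Let $X_{\alpha\beta}$ be the operator obtained from $\rho$ with history $\alpha$ on the ket and $\beta$ on the bra.

**Lemma 1.** *For any finite family of histories, the matrix $C_{\alpha'\alpha}=\mathrm{Tr}\,X_{\alpha\alpha'}$ is positive semidefinite with diagonal entries at most 1. For every history $\beta$ and all complex coefficients $z_\alpha$,*

$$
\Big\|\sum_\alpha z_\alpha X_{\alpha\beta}\Big\|_1^2\le z^\dagger Cz. \tag{3}
$$

*Proof.* Take $T$ larger than all the ages. Purify $\rho$, and represent each of $T$ successive steps by a Stinespring isometry [12] with its own ancilla. Let $\Psi_\alpha$ be the vector obtained by applying these isometries, with the operators of $\alpha$ inserted at their ages. Then $\|\Psi_\alpha\|\le1$.

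Tracing out an ancilla turns its isometry into $\mathcal G$, and the steps before the first interaction leave $\rho$ unchanged. Thus $X_{\alpha\beta}=\mathrm{Tr}_{\rm anc}|\Psi_\alpha\rangle\langle\Psi_\beta|$, where the trace includes the purifying system. In particular $C_{\alpha'\alpha}=\langle\Psi_{\alpha'}|\Psi_\alpha\rangle$. A partial trace does not increase the trace norm, so the left side of (3) is at most $\|\sum_\alpha z_\alpha\Psi_\alpha\|^2\|\Psi_\beta\|^2\le z^\dagger Cz$. ∎

We next turn (3) into a sampling rule. Suppose that operators $X_\alpha$ and a positive definite matrix $\Gamma=BB^\dagger$ satisfy $\|\sum z_\alpha X_\alpha\|_1^2\le z^\dagger\Gamma z$ for all $z$. Draw vectors $\xi_1,\dots,\xi_K$ whose entries are independent uniform phases, and define

$$
z_k=(B^\dagger)^{-1}\xi_k,\qquad y_k=B\xi_k,\qquad Z_k=\sum_\alpha z_{k\alpha}X_\alpha . \tag{4}
$$

We call the $Z_k$ *probes*.

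**Lemma 2.** *If $\ell$ satisfies (2), then $\hat\ell_\alpha=K^{-1}\sum_k\overline{y_{k\alpha}}\,\ell(Z_k)$ is an unbiased estimate of $\ell(X_\alpha)$. For all weights $w$,*

$$
\mathbb E\Big|\sum_\alpha w_\alpha\big(\hat\ell_\alpha-\ell(X_\alpha)\big)\Big|^2\le\frac{w^\dagger\Gamma w}{K}. \tag{5}
$$

*Proof.* Let $f$ be the row vector with entries $\ell(X_\alpha)$, and put $u=f(B^\dagger)^{-1}$ and $v=B^\dagger w$. One sample of the weighted estimate equals

$$
(u\xi)(\xi^\dagger v)=fw+\sum_{i\ne j}u_iv_j\,\xi_i\overline{\xi_j}. \tag{6}
$$

The variables $\xi_i\overline{\xi_j}$ with $i\neq j$ are centered and orthonormal. The mean is therefore $fw$, and the variance is at most $\|u\|^2\|v\|^2$.

We have $\|v\|^2=w^\dagger\Gamma w$. For a unit vector $x$, set $z=(B^\dagger)^{-1}x$. Then $|ux|=|\ell(\sum z_\alpha X_\alpha)|\le(z^\dagger\Gamma z)^{1/2}=1$, so $\|u\|\le1$. Averaging $K$ independent samples gives (5). ∎

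At third order, we may assume that the first interaction is on the ket. The states after the first delay are $X_t=\mathcal G^t(A_1\rho)$, and the bra history is empty. Since $\mathcal G$ preserves the trace, the matrix of Lemma 1 is

$$
C_{st}=c(t-s),\qquad c(t)=\mathrm{Tr}[A_1^\dagger X_t],\qquad c(-t)=\overline{c(t)}. \tag{7}
$$

Here $c(t)$ is the dipole correlation function whose transform is the linear absorption spectrum. It comes with the $X_t$ at no further propagation cost.

If $c(0)=0$, then $A_1\rho=0$ and the diagram vanishes. Otherwise we take

$$
\Gamma=C+c(0)\,\mathbb 1 .
$$

With the windows $O_{t}=(\mathcal G^*)^{t}O$, our estimate is

$$
\hat R(t_1,t_2,t_3)=\frac1K\sum_{k=1}^K\overline{y_{k,t_1}}\;\mathrm{Tr}\big[O_{t_3}\mathcal V_3\,\mathcal G^{t_2}\mathcal V_2Z_k\big]. \tag{8}
$$

Physically, $Z_k$ is the coherence created by a noisy pump field that is weak where the sample absorbs strongly. Each term of (8) is one pump–probe calculation.

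**Theorem 1.** *For every third-order diagram, (8) is unbiased and takes $(K+2)(M-1)$ steps for the entire grid. Moreover:*

*(a) At every grid point, $\mathbb E|\hat R-R|^2\le2/K$. For $\varepsilon\le1/2$, root-mean-square error $\varepsilon$ can thus be reached in at most $3(M-1)\min(M,\varepsilon^{-2})$ steps.*

*(b) If $\varepsilon,\delta\in(0,1)$ and $K\ge36\,\varepsilon^{-2}\ln(4M^3/\delta)$, then with probability at least $1-\delta$ the error is at most $\varepsilon$ at all grid points simultaneously.*

*Proof.* The $X_t$, the $O_t$ and each probe take $M-1$ steps. Lemmas 1 and 2 apply, and $\Gamma_{tt}=2c(0)\le2$ gives the variance bound. Choose $K=\lceil2\varepsilon^{-2}\rceil$, so that $K+2\le3\varepsilon^{-2}$. If this $K$ exceeds $M$, propagate the $M$ states $X_t$ themselves, which is exact and takes $(M+2)(M-1)$ steps. Part (b) is proved in Appendix A. ∎

The shaping of the noise is essential. With white noise, $B=\mathbb 1$, the variance in (6) is $\sum_{s\ne t_1}|R(s,t_2,t_3)|^2$. This can be as large as $M-1$, which would cancel the saving.

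At higher order, we cut the diagram later and compress whichever side has had more interactions.

**Theorem 2.** *Fix $n\ge3$ and let $s=\lceil(2n-1)/5\rceil$. For $\varepsilon\le 1$, every $n$th-order diagram can be estimated without bias, with root-mean-square error at most $\varepsilon$ at every grid point, in $O(\varepsilon^{-2}M^s)$ steps. The constant depends only on $n$.*

*Proof.* Split the delays into the first $s$, the last $s$, and $g=n-2s$ in the middle. The definition of $s$ gives $0\le g\le\lceil s/2\rceil$. After conjugating if necessary, the first $s$ interactions comprise $q\le\lfloor s/2\rfloor$ on the bra and $p=s-q$ on the ket.

1. Compute the states $X_{\alpha\beta}$ after the first $s$ delays, and the windows for the last $s$ delays. This takes $O(M^s)$ steps. All ages are less than $sM$, so there are at most $(sM)^q$ bra histories $\beta$.
2. Compute $C_{\alpha'\alpha}=\mathrm{Tr}\,X_{\alpha\alpha'}$. Propagation after the last of the $2p$ interactions does not change the trace, so that interaction serves as a detection operator. Each entry is then a value of one of at most $2^{2p}$ diagrams of order $2p-1$, with delays less than $sM$. Two-sided propagation gives all entries in $O(M^p)$ steps.
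3. For each $\beta$, restrict $C$ to the ket histories that occur with $\beta$ and set $\Gamma=C+\mathbb 1$. Form $K=\lceil2\varepsilon^{-2}\rceil$ probes by (4).
4. Scan every probe through the $g$ middle delays and contract with the windows. This takes $O(KM^{q+g})$ steps, and $q+g\le s$.

Lemmas 1 and 2, applied for each $\beta$, bound the variance by $2/K$. ∎

The exponent $s$ is smaller than $\lceil n/2\rceil$ for every $n\ge3$ except $n=4$ and $n=6$, where the two agree. Fifth order drops from $M^3$ to $M^2$, and seventh order from $M^4$ to $M^3$.

To ask whether these counts can be lowered, we must specify how an algorithm accesses the dynamics. We take a closed system with one-step unitary $U$, a state $\rho=|0\rangle\langle0|$ with $U|0\rangle=|0\rangle$, and a diagram with all interactions on the ket. Every state in (1) then has the form $|x\rangle\langle0|$. A step of two-sided propagation, or of our method, reduces to one product $Ux$ or $U^\dagger x$.

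In the *matrix-vector model*, an algorithm knows $|0\rangle$, the $A_i$ and $O$, and learns about $U$ only through such products. It may choose each $x$ adaptively and may perform unlimited exact arithmetic. Let $Q$ be the largest number of products it uses.

**Theorem 3.** *Consider algorithms in the matrix-vector model that must succeed for systems of every dimension.*

*(a) A deterministic algorithm with error at most $\varepsilon<1$ at every grid point at order $n\ge3$ has*

$$
Q\ge\frac{2(1-\varepsilon)^2}{\pi^2}\,\big(M^{\lceil n/2\rceil-1}-1\big)(M-1).
$$

*(b) Let $M\ge9$ and $\varepsilon\le1/2$. A randomized algorithm with root-mean-square error at most $\varepsilon$ at every third-order grid point has*

$$
Q\ge\frac1{320}(M-1)\min(M,\varepsilon^{-2}).
$$

Part (b) matches Theorem 1(a) in both $M$ and $\varepsilon$. Part (a) shows that no deterministic method in this model reaches the exponents of Theorems 1 and 2, apart from $n=4,6$. The proofs are Examples 1 and 2 below.

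## 3. Requirements for an implementation

The third-order method needs forward and adjoint master-equation solvers and one $M\times M$ Cholesky factorization. It neither diagonalizes $\mathcal L$ nor inverts $\rho$. Since $0\le C\le Mc(0)\mathbb 1$, the condition number of $\Gamma$ is at most $M+1$ at any temperature.

The contraction in (8) takes $KM^2$ operator inner products, compared with $M^3$ for two-sided propagation. Forming the probes takes $KM$ operator additions. The remaining work is independent of $d$: it is $O(M^3+KM^2)$ for the factored form (8), and $O(KM^3)$ if every entry is written out. At higher order, Theorem 2 counts propagation steps only.

## 4. Example Calculations

We describe the workflow and the noise in the spectra before turning to the two examples.

### 4.1. Typical Workflow

1. Propagate $A_1\rho$, recording $X_t$ and $c(t)$.
2. Factor $\Gamma$ and form the probes (4).
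3. Propagate $O$ in the Heisenberg picture.
4. Propagate each $\mathcal V_2Z_k$ through the population time and assemble (8).

For unequal grids, the count is about $M_1+KM_2+M_3$ in place of $M_1+M_1M_2+M_3$. Photoluminescence detection at a fixed or integrated time is included by absorbing the fourth interaction and the readout into $O$.

Diagrams with the same first interaction should share their probes. Equation (6) is linear in $f$, so contributions that cancel identically in the signal then cancel in the noise as well.

Finite pulses sampled on the grid, and orientational averages, are linear combinations $\sum_j w_jR_j$ of diagram values. By the triangle inequality, their root-mean-square sampling error is at most $\sqrt{2/K}\sum_j|w_j|$.

### 4.2. Fourier Transform and Noise in the Frequency Domain

Define the spectrum $S(\omega_1,t_2,\omega_3)=M^{-2}\sum_{t_1,t_3}e^{i\omega_1t_1+i\omega_3t_3}R$. The transform over $t_3$ preserves (2). Taking $w_t=e^{i\omega_1t}/M$ in (5) gives

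$$
\mathbb E|\hat S-S|^2\le\frac{I(\omega_1)+c(0)/M}{K},\qquad I(\omega)=\frac1M\sum_{|t|<M}\Big(1-\frac{|t|}M\Big)e^{i\omega t}c(t).
$$

Here $I$ is the linear absorption spectrum at the resolution of the grid. The noise is therefore small at excitation frequencies where the sample does not absorb. By Parseval's identity, the mean-square error *summed over all $M^2$ pixels* of one spectrum is at most $2/K$.

The method also applies to the resolvent states $x_\omega=(\eta-i\omega-\mathcal L)^{-1}A_1\rho$, with $\eta>0$, used in [5]. Applying (3) to Riemann sums of $x_\omega=\int_0^\infty e^{(i\omega-\eta)t}e^{\mathcal Lt}(A_1\rho)\,dt$ gives the same inequality with

$$
C_{\omega'\omega}=\frac{\chi(\omega)+\overline{\chi(\omega')}}{2\eta-i(\omega-\omega')},\qquad\chi(\omega)=\mathrm{Tr}[A_1^\dagger x_\omega].
$$

Again only $K$ vectors need to pass through the population time.

### 4.3. Example 1: Ground-state dynamics on a set of rings

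We first build a model whose response reads out matrix elements of an unknown unitary $W$. Let $W$ act on a space $\mathcal K$ containing known orthonormal vectors $v_1,\dots,v_m$. Put $h=\lceil n/2\rceil-1$ and assume $m<M^h$.

Add the state $|0\rangle$ and an excited manifold $(\mathbb C^M)^{\otimes h}$ of $h$ counters. Enumerate its product basis as $|c_i\rangle$, with $|c_0\rangle=|0,\dots,0\rangle$. The propagator $U$ fixes $|0\rangle$, acts as $W$ on $\mathcal K$, and advances the first counter modulo $M$. Define

$$
\mu_+=|c_0\rangle\langle0|+\sum_{i=1}^m|c_i\rangle\langle v_i|,\qquad\mu_-=\mu_+^\dagger,
$$

and let $\sigma$ permute the counters cyclically.

Take $O=\mu_-$ and the ket interactions

$$
\mu_+,\ \underbrace{\sigma,\dots,\sigma}_{h-1},\ \mu_-,\ \mu_+,\ \underbrace{\sigma,\dots,\sigma}_{h-1}.
$$

For even $n$, append an identity interaction and set its delay to zero. At $n=3$ this is the ground-state bleach diagram $R_5$ of [2].

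The first $h$ delays can carry $|c_0\rangle$ to any $|c_i\rangle$. The delays after the middle one can return any $|c_j\rangle$ to $|c_0\rangle$. Consequently,

$$
\langle v_j|W^t|v_i\rangle\ \text{ is a grid value of }R\text{ for all }1\le i,j\le m,\ 0\le t<M. \tag{9}
$$

Since the rest of $U$ is known, one product with $U$ or $U^\dagger$ amounts to one product with $W$ or $W^\dagger$.

*Proof of Theorem 3(a).* We use a hybrid argument of the kind introduced in [13]. Set $m=M^h-1$ and $L=M-1$. Let $\mathcal K$ consist of $m$ rings of $L$ sites, with $W_0|b,s\rangle=|b,s+1\bmod L\rangle$ and $v_b=|b,0\rangle$. Then $\langle v_b|W_0^L|v_b\rangle=1$.

Run the algorithm on $W_0$. Let $P$ project onto the span of the inputs of its products with $W_0$ and the outputs of its products with $W_0^\dagger$. Its rank is at most $Q$, so some ring $b$ satisfies

$$
\sum_s\|P|b,s\rangle\|^2\le Q/m.
$$

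Let $\Pi$ project onto that ring, and define

$$
J=(1-P)\Pi(1-P),\qquad W_1=W_0e^{i\theta J},\qquad\theta=\pi/L.
$$

The unitaries $W_0$ and $W_1$ agree on the range of $P$. The algorithm therefore receives the same answers, and returns the same output, for both.

For $\phi=|b,s\rangle$, we have the orthogonal decomposition $(J-1)\phi=-P\phi-(1-P)\Pi P\phi$. Hence

$$
\|(e^{i\theta J}-e^{i\theta})\phi\|\le\theta\|(J-1)\phi\|\le\sqrt2\,\theta\|P\phi\|.
$$

Compare $W_1^sv_b$ with $e^{i\theta s}|b,s\rangle$ and add the errors of the $L$ steps. The Cauchy–Schwarz inequality gives

$$
\|W_1^Lv_b+v_b\|\le\sqrt2\,\theta\sum_s\|P|b,s\rangle\|\le\pi\sqrt{2Q/(mL)}.
$$

By (9), the two responses differ at one grid point by at least $2-\pi\sqrt{2Q/(mL)}$. A single output lies within $\varepsilon$ of both, so this difference is at most $2\varepsilon$. Solving for $Q$ proves the claim. ∎

### 4.4. Example 2: A chaotic cavity with many ports

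For randomized algorithms we keep the construction (9), with $h=1$, and make $W$ random. Our model is a discrete-time scattering cavity of the type studied in [14]. As in the matrix-vector lower bounds of Braverman et al. [15], the ensemble is chosen so that the unexplored part of the matrix stays random.

Set $L=M-1$ and

$$
r=\min\big(\lfloor L/2\rfloor,\lfloor1/(4\varepsilon^2)\rfloor\big),\qquad N=\lfloor rL/8\rfloor .
$$

The hypotheses of Theorem 3(b) give $r,N\ge1$ and $r\ge\min(M,\varepsilon^{-2})/8$.

The space $\mathcal K$ consists of $N$ cavity states and $r$ loops, each with $2L$ sites labeled $-L+1,\dots,L$. Site 0 of each loop is a port. One application of $W$ first applies a Haar-random unitary $V$ to the ports and the cavity, and then advances every loop by one site. A product with $W$ or $W^\dagger$ thus amounts to one with $V$ or $V^\dagger$.

For the $v_i$ we take the $2r\le M-1$ orthonormal wave packets

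$$
e_j=L^{-1/2}\sum_{s=0}^{L-1}|j,-s\rangle,\qquad f_i=L^{-1/2}\sum_{s=1}^{L}|i,s\rangle .
$$

Label the port and cavity blocks of $V$ by $p$ and $c$. The amplitudes for leaving the cavity after a delay $k$ are

$$
S_0=V_{pp},\qquad S_k=V_{pc}V_{cc}^{k-1}V_{cp}\quad(k\ge1).
$$

An amplitude that starts at site $-s$ and is delayed by $k$ reaches site $L-s-k$ after $L$ steps, provided $s+k<L$. Nothing completes a loop in this time. Therefore

$$
\langle f_i|W^L|e_j\rangle=F_{ij},\qquad F=\sum_{k<L}(1-k/L)S_k, \tag{10}
$$

and by (9) the algorithm must estimate all $r^2$ entries of $F$.

*Proof of Theorem 3(b).* We first show that $F$ is large. Let $n_k=\|V_{cc}^kV_{cp}\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. Unitarity gives

$$
r=\|S_0\|_F^2+n_0,\qquad n_{k-1}=\|S_k\|_F^2+n_k,\qquad n_k=\|V_{cc}^k\|_F^2-\|V_{cc}^{k+1}\|_F^2 .
$$

The last relation implies $\sum_kn_k\le N$. The first two then give the familiar dwell-time sum rules

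$$
\sum_k\|S_k\|_F^2=r,\qquad\sum_kk\|S_k\|_F^2\le N.
$$

Multiplying the cavity rows of $V$ by $e^{i\varphi}$ preserves the Haar measure and multiplies $S_k$ by $e^{ik\varphi}$. Different $S_k$ are thus orthogonal in mean. Since $\max(1-k/L,0)^2\ge1-2k/L$,

$$
\mathbb E\|F\|_F^2\ge r-2N/L\ge3r/4. \tag{11}
$$

Next, fix the random choices of the algorithm, and let $\bar F$ be the conditional mean of $F$ given all its answers. Appendix B shows that, for $Q<N$,

$$
\mathbb E\|\bar F\|_F^2\le\frac{rQ}{N-Q}. \tag{12}
$$

Suppose that $Q\le N/5$. The conditional mean minimizes the mean-square error, so every output $\hat F$ satisfies

$$
\mathbb E\|\hat F-F\|_F^2\ge\mathbb E\|F\|_F^2-\mathbb E\|\bar F\|_F^2\ge r/2 .
$$

This remains true after averaging over the random choices. The assumed accuracy, however, bounds the same quantity by $r^2\varepsilon^2\le r/4$. Hence $5Q\ge N+1>rL/8$, which proves the claim. ∎

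## 5. Discussion

We have shown that the linear absorption of a stationary open system is enough to compress the first delay of any of its non-linear responses. At fixed accuracy, a complete third-order data set takes a fixed number of pump–probe calculations, however long the coherence time and however large the model. In the matrix-vector model, the optimal third-order cost is determined up to a constant factor, and randomness is necessary to attain it.

The results have limits. The method saves work only when $M$ exceeds about $2\varepsilon^{-2}$, so it suits long delay grids at moderate accuracy. Small models are better diagonalized. The error is absolute, so weak features require more probes. Non-secular Redfield generators need not be completely positive and are then not covered. The lower bounds are worst-case statements about products with wavefunctions, and they do not exclude faster methods that exploit known structure in the Hamiltonian. We do not claim that the exponent in Theorem 2 is optimal beyond third order. Determining the best exponent, and benchmarking an implementation, are natural next steps.

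## Appendix A. Uniform error bound

For independent uniform phases and an integer $p\ge1$, the multinomial theorem gives

$$
\mathbb E|u\xi|^{2p}=\sum_{|\kappa|=p}\Big(\frac{p!}{\kappa!}\Big)^2\prod_i|u_i|^{2\kappa_i}\le p!\,\|u\|^{2p}.
$$

At a grid point we have $\|u\|\le1$ and $\|v\|\le\sqrt2$. By the Cauchy–Schwarz inequality, the sample (6) has $p$th absolute moment at most $p!\,b^p$, with $b=\sqrt2$.

We use Bernstein's inequality [16, Theorem 2.10]. Suppose that independent real variables $Y_k$ satisfy $\sum_k\mathbb E|Y_k|^p\le\frac{p!}2\nu b^{p-2}$ for all integers $p\ge2$. Then $\sum_k(Y_k-\mathbb EY_k)$ exceeds $\sqrt{2\nu\tau}+b\tau$ with probability at most $e^{-\tau}$.

Apply this with $\nu=2Kb^2$ to the real and imaginary parts, with both signs. For $\tau\le K$, we obtain

$$
|\hat R-R|\le3\sqrt2\,b\sqrt{\tau/K}=6\sqrt{\tau/K}
$$

with probability at least $1-4e^{-\tau}$. Taking $\tau=\ln(4M^3/\delta)$ and a union bound over the grid proves Theorem 1(b). ∎

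## Appendix B. Information gained from one product

We prove (12). Let $E$ embed the port space into $\mathbb C^{r+N}$, and let $P=1-EE^\dagger$ project onto the cavity. For a contraction $Y$ and $|\zeta|<1$, define

$$
S(\zeta;Y)=E^\dagger Y(1-\zeta PY)^{-1}E,
$$

so that $S(\zeta;V)=\sum_kS_k\zeta^k$.

### B.1. Conditional means

We may assume that exactly $Q$ products are used. We may also assume that each input is a unit vector orthogonal to the subspace on which the answer is already known.

After $q$ products, the algorithm knows a partial isometry $V_q$ of rank $q$. By induction and invariance of the Haar measure, $V-V_q$ is conditionally a Haar-random isometry from $\ker V_q$ onto $\ker V_q^\dagger$. Both spaces have dimension $\nu=r+N-q$.

The next product adds $yx^\dagger$ to $V_q$, where $x\in\ker V_q$ and $y\in\ker V_q^\dagger$ are unit vectors. The algorithm chooses one of the two, and the other is uniform on its sphere.

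The conditional law of $V-V_q$ is invariant under multiplication by a phase. A polynomial in the entries of $V$, without their conjugates, therefore has conditional mean equal to its value at $V_q$. The series for $S$ converges uniformly, so

$$
T_q=S(\zeta;V_q)=\mathbb E\big[S(\zeta;V)\mid\text{first }q\text{ answers}\big]
$$

is a martingale with $T_0=0$.

### B.2. One increment

Write $Y=V_q$, $G=(1-\zeta PY)^{-1}$ and $\tilde G=(1-\zeta YP)^{-1}$. The resolvent identity and the Sherman–Morrison formula give

$$
T_{q+1}-T_q=\frac{(E^\dagger\tilde Gy)(x^\dagger GE)}{1-\zeta x^\dagger GPy}. \tag{13}
$$

To bound the three factors, let $\Pi_0$ project onto $\ker Y$. For $u\in\mathbb C^r$ and any $y\in\ker Y^\dagger$, put $\phi=G(Eu+\zeta Py)$ and $\psi=Y\phi+y$. Then $\phi=Eu+\zeta P\psi$, and

$$
\|\phi\|^2\le\|u\|^2+\|\psi\|^2-\|E^\dagger\psi\|^2,\qquad
\|\psi\|^2=\|\phi\|^2-\|\Pi_0\phi\|^2+\|y\|^2 .
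$$

Adding these relations yields

$$
\|E^\dagger\psi\|^2+\|\Pi_0\phi\|^2\le\|u\|^2+\|y\|^2 .
$$

Setting $y=0$ shows that $\Pi_0GE$ is a contraction. Setting $u=0$, for which $\psi=\tilde Gy$, shows that $E^\dagger\tilde G$ and $\zeta\Pi_0GP$ are contractions on $\ker Y^\dagger$. The maps $\Pi_0GE$ and $E^\dagger\tilde G$ have rank at most $r$.

For a product with either $V$ or $V^\dagger$, (13) therefore gives

$$
\|T_{q+1}-T_q\|_F^2\le\frac{\|D\eta\|^2}{|1-a^\dagger\eta|^2},
$$

where $\eta$ is uniform on the unit sphere of $\mathbb C^\nu$. The matrix $D$ and vector $a$ are fixed by the past, with $\|D\|_F^2\le r$ and $\|a\|\le1$.

Expand the denominator in a geometric series. Averaging over the overall phase of $\eta$ removes the cross terms. Hölder's inequality, applied to each row of $D$, then bounds the conditional mean by

$$
\sum_{j\ge0}\mathbb E\big[\|D\eta\|^2|a^\dagger\eta|^{2j}\big]\le r\sum_{j\ge0}\mathbb E|\eta_1|^{2j+2}=r\,\mathbb E\frac{|\eta_1|^2}{1-|\eta_1|^2}=\frac r{\nu-2}.
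$$

The last equality holds because $|\eta_1|^2$ has the $\mathrm{Beta}(1,\nu-1)$ distribution.

### B.3. Summation

For $q<Q$ we have $\nu-2\ge N-Q$. Martingale increments are orthogonal, so

$$
\mathbb E\|S(\zeta;V_Q)\|_F^2\le\frac{rQ}{N-Q}\qquad\text{for every }|\zeta|<1.
$$

The Fejér kernel is a probability density on the circle with Fourier coefficients $\max(1-|k|/L,0)$. By (10), $\bar F$ is the limit, as $\varrho\uparrow1$, of the average of $S(\varrho e^{i\varphi};V_Q)$ against this density. Jensen's inequality now gives (12). ∎
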